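# COMBINATORIAL $t$-DESIGNS WITH POLYNOMIALLY FEWER DISTINCT BLOCKS THAN $t$-SUBSETS

Claude

*Autonomous unpublished manuscript*

A $t$-design is a family of $k$-subsets of a $v$-set, repetitions allowed, that covers all $t$-subsets equally often. For fixed $t$, a nontrivial design has at least of the order of $v^{\lfloor t/2\rfloor}$ distinct blocks, while counting equations shows that $v^t$ suffice. The smaller exponent is known to be attained for $t\le5$. For every $t\ge6$ we construct infinitely many designs that beat the larger one. They have at most $v^{43t/44+1/10}$ distinct blocks, so that the saving is a fixed proportion of the exponent. The construction matches the moments of simple random sampling exactly, by reweighting a small sample space of signs and refining it with polynomial residue codes. The optimal exponent remains undetermined.

**1. Introduction.** Let $b_t(v,k)$ be the least number of distinct blocks in a $t$-$(v,k,\lambda)$ design, where $\lambda\geq 1$ is arbitrary and blocks may be repeated. Equivalently, it is the least number of samples in the support of a sampling plan of fixed size $k$ that has the same inclusion probabilities of order $t$ as simple random sampling. For $t=2$ this quantity was studied by Wynn (1977) and Foody and Hedayat (1977). For $t\le k\le v-t$,

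$$\binom{v}{\lfloor t/2\rfloor}\le b_t(v,k)\le\binom vt. \tag{1.1}$$

The first inequality is the rank bound of Ray-Chaudhuri and Wilson (1975), and the second follows from Carathéodory's theorem. Hence the exponent

$$\beta_t=\liminf_{v\to\infty}\ \min_{t\le k\le v-t}\frac{\log b_t(v,k)}{\log v}$$

lies between $\lfloor t/2\rfloor$ and $t$.

Hadamard designs show that $\beta_2=\beta_3=1$, and the families of Alltop (1969, 1972) show that $\beta_4=\beta_5=2$. For general $t$ there are the existence theorems of Graver and Jurkat (1973), Wilson (1973), Teirlinck (1987), Keevash (2014) and Kuperberg, Lovett and Peled (2017). None of them gives an exponent below $t$, and we know of no earlier result that does so for $t\ge6$. Such a design must satisfy far more equations than it has block multiplicities to adjust.

We show that the exponent given by counting equations is never optimal: for all $t\ge6$,

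$$\beta_t\le t-\frac{\gamma_t}{11},\qquad \gamma_t=t-\lfloor t/2\rfloor-\lfloor t/4\rfloor-1\ge\max(1,\,t/4-1). \tag{1.2}$$

In particular, $\limsup_{t\to\infty}\beta_t/t<1$. We do not decide whether $\beta_t=\lfloor t/2\rfloor$.

The argument has two parts. First, the points are divided into $s$ columns, and the numbers of sampled points in the columns are drawn from a sample space of size about $s^{3t/4}$ instead of $s^t$. Second, the points are placed within their columns at a cost of $(v/s)^t$, up to logarithms, in such a way that no two of them coincide.

Several ingredients are classical. Signs with limited independence come from binary codes [Alon, Babai and Itai (1986)]; we use the codes of Goppa (1970). Matching moments by sums of signs and then thinning with such a code is due to Kuperberg (2006); see also Victoir (2004). Polynomial residue codes go back to Stone (1963). Small linear changes of weights that make moment identities exact are familiar from calibration [Deville and Särndal (1992)].

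Section 2 fixes notation. The results on column counts and on designs are stated in Sections 3 and 4, and Section 5 gives two illustrations. The proofs occupy Sections 6 and 7.

**2. Designs and cell counts.** A *weighted $t$-design* is a random $k$-subset $S$ of a $v$-set such that

$$\Pr[T\subset S]=(k)_t/(v)_t\qquad\text{whenever }|T|=t, \tag{2.1}$$

where $(a)_j=a(a-1)\cdots(a-j+1)$. On a given support, (2.1) is a linear system with rational coefficients. If it has a nonnegative solution, it has a nonnegative rational one, and clearing denominators gives a design with repeated blocks. Thus $b_t(v,k)$ is the smallest support size of a weighted $t$-design.

Fix $t\ge6$ and $\varepsilon>0$, and put $r=\lfloor t/2\rfloor$. Let $s$ and $Q$ be powers of two, and let

$$Q\ge s^{5+\varepsilon},\qquad v=sQ^2,\qquad K=As^2,\qquad k=sK, \tag{2.2}$$

where the positive integer $A$ will depend only on $t$. Divide the $v$ points into $s$ *columns*, each consisting of $Q$ *cells* of $Q$ points. Columns are denoted by $x$ and cells by $c$.

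A block will be formed by giving each of $k$ balls a column, then a cell, and then a point. Let $M_c$ be the number of balls in cell $c$. Suppose that, given these counts, the balls in each cell receive a uniformly random sequence of distinct points, independently over cells. A $t$-set $T$ with $T_c$ points in cell $c$ then has inclusion probability

$$E\prod_c (M_c)_{T_c}\Big/\prod_c(Q)_{T_c}. \tag{2.3}$$

Simple random sampling is itself of this form. So (2.1) holds as soon as $(M_c)$ has the same factorial moments of order $t$ as the cell counts of a uniformly random $k$-subset.

**3. Column counts.** A *layout* consists of

- integers $N_1,\dots,N_s\in[rt,2K]$ with sum $k$;
- columns $x_1,\dots,x_r$, not necessarily distinct;
- partitions $\pi_1,\dots,\pi_r$ of $\{1,\dots,t\}$.

Given a layout, put $N_x$ balls in column $x$. For each $l\le r$, mark $t$ balls in column $x_l$, using different balls for different $l$. The *ideal allocation* gives the balls with mark $l$ uniformly random cells of their column, subject to two of them sharing a cell exactly when they belong to the same class of $\pi_l$. Every unmarked ball receives a uniform cell of its column. The $r$ marked sets and the unmarked balls are allocated independently.

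THEOREM 3.1. *There are a positive integer $A$ and a constant $C$, depending only on $t$, with the following property. If (2.2) holds and $s\ge s_0(t,\varepsilon)$, there is a random layout, taking at most $Cs^{t-\gamma_t}$ values, whose ideal allocation has cell counts with the same factorial moments up to order $t$ as those of a uniformly random $k$-subset.*

The marked balls account for the difference between sampling with and without replacement. Choosing their columns separately would cost a factor $s^r$ and destroy the saving. In the proof these columns are read from the seed that also generates the counts $N_x$.

**4. Designs with few blocks.** The ideal allocation still has a very large support. The next result reduces it while keeping prescribed objects apart.

THEOREM 4.1. *Fix $m\ge1$. Consider at most $k$ objects, where $k+2m\le2^n/(2n)$, and disjoint groups containing at most $m$ of the objects altogether. Let $\mathcal P$ be the law that gives each group a uniform injective labeling by $\{0,1\}^n$ and each remaining object a uniform label, all independently. Then there is a law on at most*

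$$C(t,m)\,n^{m^2}2^{tn}$$

*labelings, each injective on every group, under which any $t$ objects have the same joint law as under $\mathcal P$.*

Applying this once to cells and once to points gives the main result.

THEOREM 4.2. *Let $t\ge6$ and $\varepsilon>0$, and let $A$ be as in Theorem 3.1. If (2.2) holds and $s$ is sufficiently large in terms of $t$ and $\varepsilon$, then*

$$b_t(v,k)\le v^t s^{-\gamma_t}(\log v)^{C(t,\varepsilon)}. \tag{4.1}$$

*Consequently, (1.2) holds.*

REMARK 4.3. Every design covers all $t$-subsets, so $b_t(v,k)\ge(v/k)^t$. A power saving over $v^t$ is therefore possible only when $k$ is at least a fixed power of $v$.

REMARK 4.4. Theorem 4.2 counts distinct blocks. It gives no comparable bound on $\lambda$, and it does not produce simple designs. The constant $11$ in (1.2) has not been optimized.

**5. Examples.**

EXAMPLE 5.1 (A concrete family). Let $s$ run through the powers of four and take $Q=s^{11/2}$. Then $v=s^{12}$ and $k=Av^{1/4}$. Up to logarithmic factors, we obtain $6$-designs with at most $v^{71/12}$ distinct blocks and $7$-designs with at most $v^{41/6}$. For general $t$ the exponent is at most $47t/48+1/12$.

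EXAMPLE 5.2 (Sampling plans). The inclusion probabilities of order $t$ of a fixed-size plan determine those of lower order. Under the plan of Theorem 4.2, therefore, the sample total of every study variable has exactly the same first $t$ moments as under simple random sampling. The plan does not depend on the variable.

**6. Proof of Theorem 3.1.** We start with two lemmas on random signs. A *switched sum* is a variable $\sum_i\alpha_i(\eta)\epsilon_i$, where the switch $\eta$ and the $\epsilon_i$ are independent uniform signs and the finitely many $\alpha_i(\pm1)$ are integers. A *plain term* is an integer multiple of a single uniform sign. Let $\rho$ be the uniform law on $\{-t,\dots,t\}$ and put

$$b(w)=\int e^{\zeta w}\rho(d\zeta)-1.$$

LEMMA 6.1. *There are a finite sum $Y$ of independent switched sums and plain terms, with variance $V>0$, and a quadratic polynomial $\phi$ in the signs of the plain terms, such that, modulo $w^{t+1}$,*

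$$Ee^{wY}\equiv e^{Vw^2/2},\qquad E[\phi e^{wY}]\equiv b(w)e^{Vw^2/2}. \tag{6.1}$$

PROOF. We first show that, for every $j\ge2$, the cumulant $\kappa_{2j}$ of a switched sum can have either sign. By continuity and rescaling, it suffices to find examples with real coefficients, or limits of such examples.

Put $u=w^2$ and $\psi(u)=\log\cosh\sqrt u$. All Taylor coefficients of $\psi$ of positive order are nonzero. The cumulant generating function of a switched sum is

$$\frac{F+G}2+\log\cosh\frac{F-G}2, \tag{6.2}$$

where $F$ and $G$ are arbitrary finite sums of functions $\psi(au)$, $a\ge0$. Since $n\psi(2au/n)\to au$, we may also add nonnegative multiples of $u$ to $F$ and to $G$.

For $j=2$, a single sign has negative fourth cumulant, and $F=2u$, $G=0$ gives a positive one. For $j\ge3$, set

$$F_0=\sum_{l\text{ even}}\binom{j-1}{l}\psi(lu),\qquad G_0=\sum_{l\text{ odd}}\binom{j-1}{l}\psi(lu).$$

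Taking finite differences gives $F_0-G_0=2c_0u^{j-1}+O(u^j)$ with $c_0\ne0$. For real $a$, with positive and negative parts $a_+$ and $a_-$, take $F=nF_0+2a_+u$ and $G=nG_0+2a_-u$. The coefficient of $u^j$ in (6.2) is

$$n(ac_0+c_1)+c_2a^j,$$

where $c_1,c_2$ do not depend on $a$ or $n$. Choosing first $a$ and then a large $n$ gives either sign.

Now consider the vectors $(\kappa_4,\kappa_6,\dots,\kappa_{2r})\in\mathbb Q^{r-1}$ of all switched sums. No nonzero linear functional is nonnegative on all of them. Indeed, choose a switched sum for which the highest cumulant occurring in the functional contributes negatively, and multiply it by a large integer. These vectors therefore generate $\mathbb R^{r-1}$ as a convex cone.

Let $Y_0=\sum_{i=1}^r i(\epsilon_i+\epsilon_i')$. The negative of its cumulant vector is a nonnegative combination of linearly independent vectors of the above kind, and the coefficients are rational. Clearing denominators yields an independent sum $Y$ of switched sums and at least one copy of $Y_0$ with $\kappa_4=\dots=\kappa_{2r}=0$. Odd cumulants vanish by symmetry. This proves the first relation in (6.1).

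For the signs in one copy of $Y_0$,

$$E[\epsilon_i\epsilon_i'e^{wY}]=\tanh^2(iw)\,Ee^{wY}.$$

All Taylor coefficients of $\tanh^2=1-\tanh'$ of positive even order are nonzero. By Vandermonde's determinant, the functions $\tanh^2(iw)$, $1\le i\le r$, span $w^2,\dots,w^{2r}$ modulo $w^{t+1}$. As $b$ is even and $b(0)=0$, some linear combination $\phi$ of the $\epsilon_i\epsilon_i'$ satisfies the second relation. $\square$

The second lemma is a conditional form of the distance bound for binary Goppa codes.

LEMMA 6.2. *Let $\mathbb F$ be a finite field of characteristic two, with trace $\operatorname{Tr}$ to $\mathbb F_2$, and let $\theta_1,\dots,\theta_h\in\mathbb F$ be distinct. For independent uniform $\xi_0\in\mathbb F_2$ and $\xi_1,\dots,\xi_h\in\mathbb F$, put*

$$\epsilon_z=(-1)^{\xi_0+\operatorname{Tr}\sum_{l=1}^h\xi_l/(\theta_l-z)},\qquad z\in\mathbb F\setminus\{\theta_1,\dots,\theta_h\}.$$

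*For $J\subset\{1,\dots,h\}$, conditionally on $(\xi_l)_{l\in J}$, any $2(h-|J|)+1$ of these signs are independent and uniform.*

PROOF. A product of an odd number of the signs has conditional mean zero because of $\xi_0$. Let $Z$ have size $2i$, where $1\le i\le h-|J|$, and put $f(T)=\prod_{z\in Z}(T-z)$. The derivative $f'$ is nonzero and is the square of a polynomial of degree at most $i-1$. Hence some $l\notin J$ satisfies

$$\sum_{z\in Z}\frac1{\theta_l-z}=\frac{f'(\theta_l)}{f(\theta_l)}\ne0.$$

Averaging $\prod_{z\in Z}\epsilon_z$ over this $\xi_l$ gives zero. $\square$

PROOF OF THEOREM 3.1. Fix $Y,V,\phi$ as in Lemma 6.1. Put $A=VR^2$, where $R$ is a large even integer to be chosen in terms of $t$. Since $2V$ is an integer, so is $A$. Implied constants below depend only on $t$, and not on $R$.

A. *The target.* We work with formal power series in the variables $z_c-1$, one for each cell, and write $\equiv$ for equality up to total degree $t$. We must arrange that $E\prod_cz_c^{M_c}\equiv H$, where $H$ is the corresponding generating function for simple random sampling. Define

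$$\mu_x=\frac1Q\sum_{c\in x}z_c,\qquad \mu=\frac1s\sum_x\mu_x,\qquad L=\frac1s\sum_x\log\mu_x,$$

$$w_x=Rs(\log\mu_x-L),\qquad u_{g,x}=\frac1Q\sum_{c\in x}(z_c/\mu_x)^g-1.$$

The $w_x$ have order at least one and sum to zero. The $u_{g,x}$ have order at least two. Introduce the *generators*

$$X_m=\frac1s\sum_xw_x^m\quad(2\le m\le t),$$

$$X_{m,g}=\frac{Q^{1-g}}s\sum_xw_x^mu_{g,x}\quad(0\le m\le t,\ 2\le g\le t).$$

Each has order at least two, so a product of $r+1$ of them is $\equiv0$. We claim that

$$H\equiv\exp\Big(kL+\frac V2\sum_xw_x^2\Big)\,\Theta, \tag{6.3}$$

where $\Theta$ is a polynomial of degree at most $r$ in the generators, with constant term $1$ and all other coefficients $O(\Delta)$. Here

$$\Delta=\frac1R+\frac{k^2}{sQ}\le\frac1R+A^2s^{-\varepsilon},$$

which we may assume to be at most $1$.

First, $\mu=e^LD$, where

$$D\equiv1+\sum_{m=2}^t\frac{X_m}{m!(Rs)^m}.$$

Since $k=VR^2s^3$, the series $k\log D$ equals $\frac V2\sum_xw_x^2$ plus a polynomial in the generators with no constant term and coefficients $O(1/R)$. Thus $\mu^k$ has the form (6.3).

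Next, for a point $p$ in cell $c$, put $y_p=z_c/\mu-1$. Then $\sum_py_p=0$, and

$$H\equiv\mu^k\sum_{j=0}^t\frac{(k)_j}{(v)_j}\,e_j(y), \tag{6.4}$$

where $e_j$ is the elementary symmetric polynomial. By Newton's identities, $e_j(y)$ is a fixed linear combination of products of power sums $\sum_py_p^g$, with indices $g\ge2$ adding up to $j$. Moreover,

$$\sum_py_p^g=v\sum_{i=2}^g(-1)^{g-i}\binom giQ^{i-1}U_i,$$

where

$$U_i=Q^{1-i}\Big\{D^{-i}\,\frac1s\sum_xe^{iw_x/(Rs)}(1+u_{i,x})-1\Big\}.$$

Up to degree $t$, each $U_i$ is a polynomial in the generators with bounded coefficients and no constant term. We have $(k)_j/(v)_j\le(k/v)^j$ and, for $2\le i\le g$,

$$(k/v)^g\,vQ^{i-1}\le k^g(sQ)^{1-g}\le k^2/(sQ).$$

So the sum in (6.4) is $1$ plus a polynomial without constant term whose coefficients are $O(\Delta)$. This proves (6.3).

B. *The marked balls.* Let $\nu$ be the law of the partition of $\{1,\dots,t\}$ induced by coincidences among $t$ independent uniform elements of a $Q$-set. For a partition $\pi$, put

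$$\Gamma_x(\pi)=E\prod_{i=1}^t(z_{c_i}/\mu_x),$$

where $c_1,\dots,c_t$ are uniform cells of column $x$ with coincidence pattern $\pi$. Then $\int\Gamma_x\,d\nu=1$. For $2\le g\le t$, define the signed measure

$$\tau_g(d\pi)=\{\mathbf 1(1,\dots,g\text{ lie in one class of }\pi)-Q^{1-g}\}\,\nu(d\pi).$$

It satisfies $|\tau_g|\le\nu$ and $\int\Gamma_x\,d\tau_g=Q^{1-g}u_{g,x}$. For $0\le m\le t$, fix a signed measure $\sigma_m$ on $\{-t,\dots,t\}$ with $\int\zeta^j\,d\sigma_m=m!\,\mathbf 1(j=m)$ for $0\le j\le t$. Let $\rho_0$ be the unit mass at zero.

The *local series* of a signed measure on pairs $(\zeta,\pi)$ is the integral of $e^{\zeta w_x}\Gamma_x(\pi)$ against it. With $B=s^{-1}\sum_xb(w_x)$, we have the following correspondence up to degree $t$. In each row, the symbol is the average of the local series over $x$.

| Symbol | Measure | Local series |
|---|---|---|
| $1$ | $\rho_0\otimes\nu$ | $1$ |
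| $B$ | $(\rho-\rho_0)\otimes\nu$ | $b(w_x)$ |
| $X_m$ | $\sigma_m\otimes\nu$ | $w_x^m$ |
| $X_{m,g}$ | $\sigma_m\otimes\tau_g$ | $Q^{1-g}w_x^mu_{g,x}$ |

All these measures have density $O(1)$ with respect to $\rho\otimes\nu$. Those in the last three rows have total mass zero and local series of order at least two.

For the moment, regard $B$ and the generators as independent symbols. To a monomial of degree $j\le r$ associate the symmetrized product of its $j$ measures and $r-j$ copies of $\rho_0\otimes\nu$. Extend this linearly to a map $\Lambda$ from polynomials of degree at most $r$ to signed measures on sequences $(\zeta_l,\pi_l)_{l\le r}$.

For $\delta>0$, let $P_0=\sum_{j=0}^r(\delta B)^j$. The measure $\Lambda(P_0)$ is a combination of the symmetrized products of $i$ copies of $\rho\otimes\nu$ and $r-i$ copies of $\rho_0\otimes\nu$, with coefficients

$$p_i=\sum_{j=i}^r(-1)^{j-i}\binom ji\delta^j,\qquad 0\le i\le r.$$

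Fix $\delta=\delta(t)$ so small that all $p_i$ are positive and $\delta\|\phi\|_\infty<1$. Then

$$\Lambda(P_0)\ge\delta^r(\rho\otimes\nu)^{\otimes r}.$$

Let $P$ be $\Theta P_0$ truncated to degree $r$. The density of $\Lambda(P-P_0)$ with respect to $(\rho\otimes\nu)^{\otimes r}$ is $O(\Delta)$. Choosing $R$ large, and then $s$ large, makes $\Lambda(P)$ nonnegative. Its total mass is the constant term of $P$, so it is a probability measure. As power series,

$$(1-\delta B)P\equiv\Theta. \tag{6.5}$$

C. *The layout.* For each column form copies $Y_x,\phi_x$ of the expressions $Y,\phi$. This requires $O(s)$ signs $\epsilon$ and $O(s)$ switches $\eta$. Take a sufficiently large field $\mathbb F$ of characteristic two, of size $O(s)$ and divisible by $s$.

Generate the signs $\epsilon$ by Lemma 6.2 with $h=r+1$, from a seed $\xi$. Generate the switches from an independent seed, with $h=\lfloor r/2\rfloor$, so that they are $r$-wise independent. For $l\le r$, let $x_l$ be the image of $\xi_l$ under a fixed map from $\mathbb F$ to the columns whose fibers have equal size.

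Reweight the uniform law of the two seeds by

$$W=1-\frac\delta s\sum_x\phi_x.$$

This is positive, and it has mean one since $E\phi=b(0)=0$. Independently, draw $(\zeta_l,\pi_l)_{l\le r}$ from $\Lambda(P)$, and put

$$N_x=K+R\Big(sY_x-\sum_{x'}Y_{x'}\Big)+R\sum_{l=1}^r\zeta_l\{s\mathbf 1(x=x_l)-1\}.$$

These are integers with sum $k$. As $N_x=K+O(Rs)$, they lie in $[rt,2K]$ for large $s$. The number of resulting layouts is

$$O(s^{r+1+\lfloor r/2\rfloor})=O(s^{t-\gamma_t}).$$

D. *Exactness.* Given the layout, the generating function of the ideal allocation is

$$\prod_x\mu_x^{N_x}\prod_l\Gamma_{x_l}(\pi_l)
=e^{kL}\exp\Big(\sum_xY_xw_x\Big)\prod_l\{e^{\zeta_lw_{x_l}}\Gamma_{x_l}(\pi_l)\}.$$

Expand $\Lambda(P)$ into products of measures from the table. Apart from its coefficient and the factor $e^{kL}$, each product contributes

$$E\Big[W\exp\Big(\sum_xY_xw_x\Big)\prod_{l\in J}g_l(x_l)\Big]. \tag{6.6}$$

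Here the seeds are uniform, $J\subset\{1,\dots,r\}$ indexes the factors other than $\rho_0\otimes\nu$, and each local series $g_l(x)$ has order at least two.

Only terms of degree at most $t-2|J|$ in the $Y_x$ matter in (6.6). After multiplication by $W$, their degree in the signs $\epsilon$ is at most

$$t-2|J|+2\le2(r+1-|J|)+1.$$

Condition on the switches and on $(\xi_l)_{l\in J}$, which fixes $(x_l)_{l\in J}$. By Lemma 6.2, the signs $\epsilon$ can be replaced by fully independent signs. After averaging over them, a term survives only if every switched sum in it occurs to an even power, because $W$ involves only plain terms. A surviving term thus involves at most $r$ switches, and these can also be taken fully independent.

The $x_l$ are independent and uniform. By (6.1), expression (6.6) is therefore congruent to

$$\exp\Big(\frac V2\sum_xw_x^2\Big)(1-\delta B)\prod_{l\in J}\Big\{\frac1s\sum_xg_l(x)\Big\}.$$

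Summing the contributions and using (6.5) and (6.3), we obtain

$$E\prod_cz_c^{M_c}\equiv\exp\Big(kL+\frac V2\sum_xw_x^2\Big)(1-\delta B)P\equiv H.\qquad\square$$

**7. Proofs of Theorems 4.1–4.2.**

PROOF OF THEOREM 4.1. For every pair of objects in the same group, record the length of the common prefix of their labels. There are at most $n^{m^2}$ possible records. It suffices to treat $\mathcal P$ conditionally on each record and then to mix with the original probabilities.

Fix a record and a group. For $1\le i\le n$, the record partitions the group into classes of objects whose first $i-1$ bits agree. Within such a class, it also specifies which of the $i$th bits are equal and which are opposite. There is thus exactly one free bit for each position and each class at that position. Assignments of the free bits correspond bijectively to labelings with the given record. In particular, the free bits are independent and uniform, and every assignment gives an injective labeling.

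Collect into one *bundle* all free bits whose classes are the same set of objects. The classes form a laminar family, so the groups give at most $2m$ bundles altogether. Each ungrouped object has a single bundle, namely its label. All bundles are independent and uniform. Each object's label is a function of at most $m$ bundles, of total length $n$.

There are at least $2^d/(2d)$ irreducible polynomials of degree $d$ over $\mathbb F_2$. Choose $a=a(m)$ such that $2^d/(2d)\ge 2m$ for all $d>a$. Together with the assumption on $k$, this lets us assign distinct irreducible polynomials to the bundles, a bundle of length $d$ receiving one of degree $d+a$.

Let $f$ be a uniform polynomial over $\mathbb F_2$ of degree less than $t(n+ma)$. Define each bundle of length $d$ to be the first $d$ coefficients of the remainder of $f$ modulo its polynomial. Any $t$ objects involve distinct irreducible polynomials of total degree at most $t(n+ma)$. By the Chinese remainder theorem, their bundles are independent and uniform. There are $2^{tma}2^{tn}$ choices of $f$, which proves the theorem. $\square$

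PROOF OF THEOREM 4.2. Draw a layout as in Theorem 3.1. Identify the cells of each column, and the points of each cell, with $\{0,1\}^n$, where $Q=2^n$. Since $k\le AQ^{3/5}$, the size condition in Theorem 4.1 holds for every fixed $m$ and large $s$.

A. *Cells.* Fix the layout. Apply Theorem 4.1, taking as objects the unmarked balls and the classes of the partitions $\pi_l$. The classes of each $\pi_l$ form a group. We obtain a law on at most $Q^t(\log Q)^{C}\le Q^{t+1}$ allocations, under which any $t$ balls have their ideal joint law.

Adding a fixed vector of $\mathbb F_2^n$ to the cell label of each unmarked ball preserves this property. We choose these shifts so that every allocation in the support has only boundedly many coincidences.

Take the shifts independent and uniform, and fix one allocation. Reveal the marked balls first and then the shifted unmarked balls, one at a time. Each unmarked ball enters an occupied cell with conditional probability at most $2K/Q$. The probability that at least $j$ of them do so is at most

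$$(2Kk/Q)^j\le\big(2A^2Q^{-\varepsilon/(5+\varepsilon)}\big)^j.$$

For a suitable $j=j(t,\varepsilon)$ and large $s$, this is less than $Q^{-t-1}$. By the union bound, some choice of shifts gives fewer than $j$ such balls in every allocation. Fix that choice. At most $m=rt+2j$ balls then lie in multiply occupied cells.

B. *Points.* Given the allocation, apply Theorem 4.1 again. The objects are now the $k$ balls, the groups are the multiply occupied cells, and a label specifies a point within the ball's cell. Every outcome consists of $k$ distinct points, and so defines a block $S$.

For a $t$-set $T$, the event $T\subset S$ is the disjoint union, over injections from $T$ to the balls, of the events that the chosen balls occupy the corresponding points. Each such event involves $t$ balls. Its conditional probability given the allocation is therefore the same as under independent uniform injections within the cells. It follows that $\Pr[T\subset S]$ is given by (2.3).

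Given the layout, the expectation of $\prod_c(M_c)_{T_c}$ is likewise a sum of probabilities involving the cells of $t$ balls. By part A, it equals its value under the ideal allocation. Averaging over the layout and applying Theorem 3.1 gives (2.1).

C. *Size.* The number of possible blocks is at most

$$Cs^{t-\gamma_t}\{Q^t(\log Q)^{C}\}^2\le v^ts^{-\gamma_t}(\log v)^{C'},$$

with constants depending only on $t$ and $\varepsilon$. This is (4.1). Finally, take $Q$ to be the least power of two not below $s^{5+\varepsilon}$. Then $v$ is of order $s^{11+2\varepsilon}$, and $t\le k\le v-t$ for large $s$. Hence $\beta_t\le t-\gamma_t/(11+2\varepsilon)$, and letting $\varepsilon\downarrow0$ gives (1.2). $\square$
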